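\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[H\"ormander's problem in higher codimension]
{H\"ormander's problem for oscillatory integral operators in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20, 42B10}
\keywords{Oscillatory integral operators, higher codimension, Radon--Hurwitz numbers}

\begin{abstract}
We study $L^q$ estimates for oscillatory integral operators associated with $d$--dimensional submanifolds of codimension $m$ which have nonvanishing curvature in every normal direction. For $m=1$, the range of $q$ valid for all such operators was found by Stein, Bourgain, and Bourgain and Guth. We show that, for $m\ge2$, the Stein--Tomas range is optimal if and only if $m$ does not exceed the Radon--Hurwitz number of $d/2$. We also find the optimal range in every dimension for $m\le 8$.
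\end{abstract}

\maketitle

\section{Introduction}
Let $d,m\ge1$ and $n=d+m$. Given $a\in C_c^\infty(\R^n\times\R^d)$ and a smooth real-valued function $\phi$, let
\[
T_\lambda f(x)=\int_{\R^d}e^{i\lambda\phi(x,y)}a(x,y)f(y)\,dy,\qquad \lambda\ge1 .
\]
We assume that, on the support of $a$,
\begin{gather}
\label{rank}\operatorname{rank}\partial_x\partial_y\phi=d,\\
\label{curv}\det\partial_y^2\langle v,\partial_x\phi\rangle\ne0\quad\text{whenever } v\in\R^n\setminus\{0\}\text{ and }\partial_y\langle v,\partial_x\phi\rangle=0 .
\end{gather}
Thus $y\mapsto\partial_x\phi(x,y)$ parametrizes a submanifold of codimension $m$ whose second fundamental form is nondegenerate in every normal direction. We ask for which $q$ these conditions imply
\begin{equation}\label{est}
\|T_\lambda f\|_{L^q(\R^n)}\le C_\epsilon\lambda^{-\frac nq+\epsilon}\|f\|_{L^q(\R^d)}\quad\text{for every }\epsilon>0 .
\end{equation}
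By interpolation with the trivial bounds on $L^1$ and $L^\infty$, the $q\ge2$ with this property form a closed interval, which we denote by $[q(d,m),\infty]$.

For $m=1$ the question goes back to H\"ormander \cite{Ho}. He proved that $q(1,1)=4$, extending the theorem of Carleson and Sj\"olin \cite{CS}, and he asked whether the critical exponent is always $2n/d$, as in the restriction conjecture. The answer is negative. In fact,
\[
q(d,1)=2+\frac4d\quad (d\text{ even}),\qquad q(d,1)=2+\frac4{d+1}\quad(d\text{ odd}).
\]
The upper bounds are due to Stein \cite{St} and to Bourgain and Guth \cite{BG}, respectively, and the examples originate in Bourgain's paper \cite{Bo}. See \cite{GHI} for this formulation, and \cite{Wi,GHI,HI,BHR} for results under further hypotheses on the phase.

For $m\ge2$ most of the literature concerns extension operators, that is, phases linear in $x$. The $L^2$ theory was developed by Christ \cite{Ch1} and Mockenhaupt \cite{Mo}. Under \eqref{rank} and \eqref{curv} the $TT^*$ argument gives the Stein--Tomas range $q\ge2+4m/d$. Larger ranges were obtained for complex hypersurfaces in \cite{Ch2,BLL,LL}, and for other quadratic manifolds in \cite{GOZZ,GGO}. Variable coefficient estimates for nondegenerate curves, which do not satisfy \eqref{curv}, were proved by Bak and Lee \cite{BL}. To our knowledge, $q(d,m)$ has not been determined for any pair with $d>2$ and $m\ge2$, and it was not known when the Stein--Tomas range can be improved for all phases.

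For $h=2^{4i+j}h'$ with $h'$ odd and $0\le j\le3$, let $\rho(h)=8i+2^j$ be the Radon--Hurwitz number. By a theorem of Adams, Lax and Phillips \cite{ALP}, phases satisfying \eqref{rank} and \eqref{curv} with $m\ge2$ exist if and only if $d$ is even and $m\le\rho(d/2)+1$. Our first result covers all these pairs.

\begin{thm}\label{main}
Let $m\ge2$ and let $d$ be even. If $m\le\rho(d/2)$, then
\[
q(d,m)=2+\frac{4m}d .
\]
If $m=\rho(d/2)+1$, then
\[
2+\frac{4(m-1)}d\le q(d,m)\le2+\frac{4m}{d+2}.
\]
\end{thm}

So the Stein--Tomas range can be improved exactly when the codimension is as large as the dimension permits. If we set $\rho(d/2)=0$ for odd $d$, this statement also accounts for the role of parity when $m=1$.

\medskip
\noindent{\it Maximal codimension.} The first values of $\rho(d/2)+1$ for even $d$ are $2,3,5$, and $9$. For these we have the following.

\begin{thm}\label{sharp}
We have
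\begin{align*}
q(d,2)&=2+\frac8{d+2}&&\text{if }d\equiv2\pmod4,\\
q(d,3)&=2+\max\Big\{\frac8d,\frac{12}{d+3}\Big\}&&\text{if }d\equiv4\pmod8,\\
q(d,5)&=2+\max\Big\{\frac{16}d,\frac{20}{d+6}\Big\}&&\text{if }d\equiv8\pmod{16}.
\end{align*}
If $d\equiv16\pmod{32}$, then
\[
2+\max\Big\{\frac{32}d,\frac{36}{d+12}\Big\}\le q(d,9)\le2+\max\Big\{\frac{32}d,\frac{36}{d+11}\Big\}.
\]
\end{thm}

The two theorems determine $q(d,m)$ for all $d$ when $m\le8$. They also answer H\"ormander's question in every codimension: $q(d,m)=2n/d$ if and only if $(d,m)$ is $(1,1)$ or $(2,2)$. The exponent $2+8/(d+2)$ was obtained by J.~Lee and S.~Lee \cite{LL} for the extension operator of a complex hypersurface. Theorem \ref{sharp} shows that \eqref{est} in this range needs neither a complex structure nor linearity in $x$, and that the range is optimal for general phases.

\begin{rmk}
We do not find the exact value of $q(d,m)$ when $m=\rho(d/2)+1\ge9$, except for $m=9$ and $d=16,48,80$, where the two bounds above agree. Nor do we consider the removal of $\lambda^\epsilon$ from \eqref{est}.
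\end{rmk}

The lower bounds come from three examples.

\begin{prop}\label{examples}
Let $d=2h$, and let $b$ be the largest power of $2$ dividing $h$. Set $b_*=1$ if $b=1$, and $b_*=3b/4$ otherwise. In each of the following cases there are an amplitude and a polynomial phase satisfying \eqref{rank} and \eqref{curv} for which \eqref{est} fails, even with $\|f\|_\infty$ on the right hand side:
\begin{enumerate}
\item[(i)] $m\le\rho(h)$ and $2\le q<2+2m/h$;
\item[(ii)] $m=\rho(h)+1$ and $2\le q<2+2(m-1)/h$;
\item[(iii)] $m=\rho(h)+1$ and $2\le q<2+2m/(h+b_*)$.
\end{enumerate}
\end{prop}

\noindent{\it The second fundamental form.} The upper bounds follow from a criterion which involves only linear algebra.

\begin{defn}
A \emph{nonsingular family} is a linear map $A$ from $\R^m$ to the real symmetric $d\times d$ matrices such that $A(t)$ is invertible for $t\ne0$. We set
\[
e_A(w,v)=\min\,\dim\operatorname{span}\{A(t)y:t\in W,\ y\in V\},
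\]
where the minimum is over subspaces $W\subset\R^m$ and $V\subset\R^d$ of dimensions $w$ and $v$. A subspace $V$ is \emph{isotropic} if $\langle A(t)y,y\rangle=0$ for all $t\in\R^m$ and $y\in V$. We denote by $\iota_A$ the largest dimension of an isotropic subspace.
\end{defn}

At each point $(x,y)$, the Hessians in \eqref{curv} form a nonsingular family.

\begin{prop}\label{criterion}
Let $s>0$ and let $0\le k_0\le k<d$ be integers. Suppose that \eqref{rank} and \eqref{curv} hold, and that at every point of $\operatorname{supp}a$ the associated family $A$ satisfies
\begin{gather}
\label{broad}s\,e_A(w,k_0+1)\ge w\quad(1\le w<m),\qquad s\,e_A(m,k+1)\ge m,\\
\label{narrow}s(d-k_0)\ge m,\qquad s(d-k)\ge m-1,\qquad s\Big(d-\frac{k+\min\{k,\iota_A\}}2\Big)\ge m .
\end{gather}
Then \eqref{est} holds for $q\ge2+2s$.
\end{prop}

The proof uses the method of Bourgain and Guth \cite{BG}, with Brascamp--Lieb inequalities for the broad part and decoupling for the narrow part. For extension operators of quadratic manifolds this scheme was carried out in \cite{GOZZ,GGO}. What makes it sharp here is a description of the sets where transversality fails (Lemma \ref{bad}), together with topological bounds on $e_A$ and $\iota_A$ which hold for every nonsingular family (Lemma \ref{top}).

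\medskip
\emph{Outline of the paper.} In Section 2 we construct the examples. Proposition \ref{criterion} is proved in Section 3. In Section 4 we estimate $e_A$ and $\iota_A$ and deduce the theorems.

The notation $X\lesssim Y$ means $X\le CY$ with $C$ independent of $\lambda$ and of the functions being estimated. The letter $N$ denotes an arbitrarily large number.

\section{Proof of Proposition \ref{examples}}

The first example is a version with several time variables of Bourgain's example \cite{Bo}. The third combines it with the second and with a compression of curved tubes of the kind found in \cite{Wi,BG}. For $m=1$, examples of these two kinds were combined in \cite{HI}.

We write $q=2+2s$ in this section. We use the theorem of Hurwitz and Radon (see \cite{Sh}): if $l\le\rho(h)$, there is a linear map $M$ from $\R^l$ to the real $h\times h$ matrices with $M(t)^TM(t)=|t|^2I$. We call $M$ a Hurwitz family.

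\subsection{A reduction}
Write $y=(y',y'')\in\R^h\times\R^h$ and $x=(x',x'',t)\in\R^h\times\R^h\times\R^m$. Let $M(t)$, $E(t)$, $F(t)$ be $h\times h$ matrices. We assume that $M$ and $F$ are linear in $t$, that $E$ is a polynomial with $E(0)=0$, and that $E$ and $F$ are symmetric. Set
\begin{align*}
\phi(x,y)={}&x'\cdot y'+x''\cdot y''+\tfrac12\langle E(t)y',y'\rangle-\tfrac12|y''|^2\\
&+\tfrac12\big\langle(I+F(t))(y''+M(t)y'),\,y''+M(t)y'\big\rangle .
\end{align*}
This has the form $(x',x'')\cdot y+\frac12\langle P(t)y,y\rangle$, so \eqref{rank} holds. The Hessians in \eqref{curv} are the directional derivatives of $P$. Hence \eqref{curv} holds for small $t$ provided that
\begin{equation}\label{lin}
A(t)=\begin{pmatrix}E'(0)t&M(t)^T\\ M(t)&F(t)\end{pmatrix}
\end{equation}
is a nonsingular family. We take $a=a_0(x)\chi(y')\chi(y'')$, where $\chi=1$ on $[-2,2]^h$, and $a_0$ has small support and equals $1$ near the origin.

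Let $|g|\le1$ be supported in $[0,1]^h$, and let $f(y)=g(y')e^{i\lambda|y''|^2/2}$. In the variables $u=x'-M(t)^Tx''$ and $v=y''+M(t)y'$ we have
\[
\phi+\tfrac12|y''|^2=u\cdot y'+\tfrac12\langle E(t)y',y'\rangle+x''\cdot v+\tfrac12\langle(I+F(t))v,v\rangle .
\]
For small $x$ the critical point in $v$ is near the origin, and $\chi(v-M(t)y')=\chi(v)=1$ for $|v|\le1$. So we may replace the first cutoff by the second with an error $O(\lambda^{-N})$. The integral in $v$ is then independent of $y'$, and by stationary phase its modulus is $\sim\lambda^{-h/2}$. Thus, for small $x$,
\[
|T_\lambda f(x)|\ge c\lambda^{-h/2}|S_\lambda g(u,t)|-C_N\lambda^{-N},
\]
where
\[
S_\lambda g(u,t)=\int e^{i\lambda(u\cdot y'+\frac12\langle E(t)y',y'\rangle)}g(y')\,dy' .
\]
The map $x\mapsto(u,x'',t)$ preserves measure. Therefore \eqref{est}, with $\|f\|_\infty$ on the right, implies that for some fixed $\delta>0$
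\begin{equation}\label{red}
\int_{|u|,|t|\le\delta}|S_\lambda g|^q\,du\,dt\le C_\epsilon\lambda^{hs-h-m+\epsilon}\quad\text{for every }\epsilon>0.
\end{equation}

\subsection{The three examples}
\begin{proof}[Proof of \textup{(i)}]
Let $M$ be a Hurwitz family on $\R^m$, and let $E=F=0$. Then \eqref{lin} is nonsingular. For $g=1_{[0,1]^h}$ we have $|S_\lambda g|\gtrsim1$ when $|u|\le c\lambda^{-1}$. So the left side of \eqref{red} is $\gtrsim\lambda^{-h}$, and $hs\ge m$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Write $t=(t',t_m)$. Let $M=M(t')$ be a Hurwitz family on $\R^{m-1}$, and let $E=t_mI$ and $F=-t_mI$. Then $A(t)^2=|t|^2I$. For the same $g$ we have $|S_\lambda g|\gtrsim1$ when $|u|,|t_m|\le c\lambda^{-1}$. So the left side of \eqref{red} is $\gtrsim\lambda^{-h-1}$, and $hs\ge m-1$.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
Let $k_0=h-b$, and write $y'=(y_1,y_2)$ and $u=(u_1,u_2)$ in $\R^{k_0}\times\R^b$. The first factor is absent if $k_0=0$. Note that $2b$ divides $k_0$, that $m-1=\rho(b)$, and that $\rho(2b)\ge\rho(b)+1=m$. So there are Hurwitz families $M_1(t)$ of size $k_0$ on $\R^m$, and $M_2(t')$ of size $b$ on $\R^{m-1}$.

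If $b=1$, let $G(\tau)=\tau$ and $B_0=0$. Otherwise let $G(\tau)$ and $B_0$ be the direct sums of $b/2$ copies of
\[
\begin{pmatrix}\tau&\tau^2\\ \tau^2&\tau+\tau^3\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}0&1\\0&0\end{pmatrix},
\]
respectively. In each block of $G(\tau)+B_0$, the second row is $\tau$ times the first. Hence in both cases the range of $G(\tau)+B_0$ has codimension $2(b-b_*)$. We take
\[
M=M_1(t)\oplus M_2(t'),\qquad E=0\oplus G(t_m),\qquad F=0\oplus(-t_mI).
\]
Since $G'(0)=I$, we again have $A(t)^2=|t|^2I$.

We choose $g$ as a sum of Knapp type examples with random signs (see \cite{BG,GHI,HKL} for similar arguments). Let $c>0$ be small compared with $\delta$, let $\ell=c\lambda^{-1/2}$, and let $\omega$ range over $\ell\Z^b\cap[0,c]^b$. Set
\begin{gather*}
g_\omega(y')=1_{[0,1]^{k_0}}(y_1)\,1_{\omega+[0,\ell)^b}(y_2)\,e^{i\lambda\langle B_0\omega,y_2\rangle},\\
\Omega_\omega=\{(u,t):|u_1|\le c\lambda^{-1},\ |u_2+(G(t_m)+B_0)\omega|\le\lambda^{-1/2},\ |t|\le\delta\}.
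\end{gather*}
For $(u,t)\in\Omega_\omega$ we have $|u|\le\delta$, and the argument of the integrand in $S_\lambda g_\omega$ varies by $O(c)$. Hence $|S_\lambda g_\omega|\gtrsim\lambda^{-b/2}$ on $\Omega_\omega$. For each $t$, the component $u_2$ lies within $\lambda^{-1/2}$ of the range of $G(t_m)+B_0$, whatever $\omega$ is. Thus
\[
\sum_\omega|\Omega_\omega|\sim\lambda^{-k_0},\qquad\Big|\bigcup_\omega\Omega_\omega\Big|\lesssim\lambda^{-k_0-b+b_*}.
\]
Let $g=\sum_\omega\pm g_\omega$ with independent signs. By the inequalities of Khintchine and H\"older, the expectation of the left side of \eqref{red} is at least a constant times
\[
\lambda^{-b(1+s)}\int\Big(\sum_\omega1_{\Omega_\omega}\Big)^{1+s}
\gtrsim\lambda^{-(b+k_0)(1+s)}\lambda^{(k_0+b-b_*)s}=\lambda^{-h-b_*s}.
\]
Letting $\lambda\to\infty$ in \eqref{red}, we get $(h+b_*)s\ge m$.
\end{proof}

\section{Proof of Proposition \ref{criterion}}

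By interpolation we may assume that $2+2s<q<\infty$. Set $\gamma=d(q-2)-2m$. We fix $\epsilon\in(0,1)$ and a point of $\operatorname{supp}a$, with associated family $A$. By \eqref{narrow},
\begin{equation}\label{gamma}
\gamma\ge\max\Big\{k_0(q-2),\ \ k(q-2)-2,\ \ \frac{(k+\min\{k,\iota_A\})(q-2)}2\Big\}\ge0 .
\end{equation}
Define $Q:\R^d\to\R^m$ and $L_y:\R^n\to\R^d$ by
\[
t\cdot Q(y)=\tfrac12\langle A(t)y,y\rangle,\qquad L_y(z',t)=z'+A(t)y .
\]
Thus $L_y$ is the transpose of the differential of $y\mapsto(y,Q(y))$.

\subsection{The narrow estimate}
For a subspace $H\subset\R^n$ let
\[
Z_H=\{y\in\R^d:\dim H>(1+s)\dim L_yH\}.
\]

\begin{lem}\label{bad}
The set $Z_H$ is the union of an affine subspace of dimension at most $k$ and a semialgebraic set of dimension at most $k_0$, either of which may be empty. The complexity of the latter is bounded in terms of $n$.
\end{lem}

\begin{proof}
Let $Z_w=\{y:\dim(H\cap\ker L_y)=w\}$. These sets are defined by rank conditions, so they are semialgebraic of bounded complexity. The set $Z_H$ is the union of the $Z_w$ with $1\le w\le m$ and $w>s(\dim H-w)$. Moreover,
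\[
Z_m=\{y:(-A(t)y,t)\in H\text{ for all }t\in\R^m\}
\]
is affine or empty. In view of \eqref{broad}, it is enough to show that
\[
\dim Z_w\ge v\ge1\quad\text{implies}\quad\dim H-w\ge e_A(w,v).
\]

Choose a smooth $v$--dimensional submanifold of $Z_w$, a point $y_0$ on it, and let $V$ be its tangent space at $y_0$. The space $W=\{t:(-A(t)y_0,t)\in H\}$ has dimension $w$. The spaces $H\cap\ker L_y$ have constant dimension along the submanifold, so they form a smooth vector bundle. Given $t\in W$, we extend $(-A(t)y_0,t)$ to a local section $\zeta(y)$. Differentiating $L_y\zeta(y)=0$ in a direction $\eta\in V$ gives
\[
A(t)\eta=-L_{y_0}\partial_\eta\zeta(y_0)\in L_{y_0}H .
\]
Since $\dim L_{y_0}H=\dim H-w$, the claim follows.
\end{proof}

For the affine part we use the following case of \cite[Theorem 1.1]{GOZZ}.

\begin{thm}[Guo, Oh, Zhang and Zorin-Kranich]\label{gozz}
Let $\mathbf Q$ be an $m$--tuple of quadratic forms on $\R^k$ and let $2\le q<\infty$. Let $\mathfrak d(k',m')$ be the least number of variables on which $M'(\mathbf Q\circ M)$ depends, where $M$ and $M'$ are square matrices of ranks $k'$ and $m'$. Set
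\[
\gamma_{\mathbf Q}=\max_{0\le k'\le k,\ 0\le m'\le m}\Big((2k'-\mathfrak d(k',m'))\frac{q-2}2-2(m-m')\Big).
\]
There is $c=c(\mathbf Q)>0$ with the following property. Let $I$ range over the dyadic cubes of side $\varrho$ in $[0,1]^k$, and let $\widehat{F_I}$ be supported within $c\varrho^2$ of the graph of $\mathbf Q$ over $I$. Then, for every $\epsilon'>0$,
\[
\Big\|\sum_IF_I\Big\|_q^q\le C_{\mathbf Q,q,\epsilon'}\,\varrho^{-\gamma_{\mathbf Q}-\epsilon'}\sum_I\|F_I\|_q^q .
\]
\end{thm}

Suppose $\mathbf Q=Q\circ U$ for a linear isometry $U:\R^k\to\R^d$. If $\mathbf Q\circ M$ depends on only $\mathfrak d$ variables, then $UM$ maps the span of the other coordinate vectors onto an isotropic subspace of dimension at least $k'-\mathfrak d$. Hence $k'-\mathfrak d(k',m)\le\min\{k,\iota_A\}$. The terms with $m'<m$ are at most $k(q-2)-2$. So \eqref{gamma} gives $\gamma_{\mathbf Q}\le\gamma$.

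From now on $K\ge4$ is dyadic, $\theta$ denotes a closed dyadic cube of side $K^{-1}$ in $[0,1]^d$, and $\Gamma_\theta$ is the graph of $Q$ over $\theta$.

\begin{lem}\label{dec}
Let $\mathcal Z$ be a family of cubes $\theta$ which meet $Z_H$. Let $F_\theta$ be Schwartz functions with $\widehat{F_\theta}$ supported within $2K^{-2}$ of $\Gamma_\theta$. Then
\[
\Big\|\sum_{\theta\in\mathcal Z}F_\theta\Big\|_q^q\le CK^{\gamma+\epsilon/2}\sum_{\theta\in\mathcal Z}\|F_\theta\|_q^q ,
\]
where $C$ is independent of $H$ and $K$.
\end{lem}

\begin{proof}
We treat the two parts of $Z_H$ separately. A semialgebraic set of bounded complexity and dimension at most $k_0$ meets $O(K^{k_0})$ cubes (see \cite[Chapter 5]{YC}). For these cubes, interpolation between $L^2$ orthogonality and the triangle inequality in $L^\infty$ gives the constant $CK^{k_0(q-2)}\le CK^\gamma$.

So we may assume that $k\ge1$ and that each $\theta\in\mathcal Z$ contains a point $y_0+Uv_\theta$, where $y_0\in[0,1]^d$ and $U:\R^k\to\R^d$ is a linear isometry. We use an iteration as in \cite{PS}. By compactness it suffices to consider $\|U-U_0\|\le\varrho^3$, where $U_0$ is a fixed isometry and $\varrho$ is a small dyadic number depending on $U_0$ and $\epsilon$.

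For a dyadic cube $I=v_I+\sigma[0,1)^k$ with $\varrho^{-3}K^{-1}\le\sigma\le1$, set $F_I=\sum_{v_\theta\in I}F_\theta$ and $y_I=y_0+Uv_I$. Define an affine surjection from $\R^n$ to $\R^{k+m}$ by
\[
\Pi(\xi',\xi'')=\Big(\frac{U^T(\xi'-y_I)}{\sigma},\ \frac{\xi''-Q(y_I)-DQ(y_I)(\xi'-y_I)}{\sigma^2}\Big).
\]
If $v_\theta=v_I+\sigma v\in I$ and $\xi\in\operatorname{supp}\widehat{F_\theta}$, then
\[
\Pi\xi=(v,Q(Uv))+O((K\sigma)^{-1})=(v,Q(U_0v))+O(\varrho^3).
\]
After a linear change of variables and a modulation, Fubini's theorem lets us apply Theorem \ref{gozz} with $\mathbf Q=Q\circ U_0$. If $\varrho$ is small enough, we get
\[
\|F_I\|_q^q\le\varrho^{-\gamma-\epsilon/2}\sum_{I'}\|F_{I'}\|_q^q ,
\]
where $I'$ ranges over the dyadic subcubes of $I$ of side $\varrho\sigma$. We start with $O(1)$ unit cubes and repeat this until the side is less than $\varrho^{-3}K^{-1}$. Each remaining cube contains $O_\varrho(1)$ of the points $v_\theta$, so the triangle inequality finishes the proof.
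\end{proof}

\subsection{The broad estimate}
We first describe the phases which will arise from rescaling. Let $\lambda^\epsilon\le R\le\lambda$, and let $D\subset\R^n$ be open and convex, of diameter at most $\lambda$. Let $\Phi$ be a smooth real function on $D\times[-1,2]^d$ such that
\begin{align}
\label{close}\big|\partial_\eta^\beta\big(\partial_z\Phi(z,\eta)-(\eta,Q(\eta))\big)\big|&\le\nu&&\text{if }|\beta|\le1,\\
\label{symbol}|\partial_z^\alpha\partial_\eta^\beta\Phi(z,\eta)|&\le C_{\alpha\beta}R^{1-|\alpha|}&&\text{if }|\alpha|\ge1\text{ or }|\beta|\ge2 .
\end{align}
We write
\[
Sg(z)=\int e^{i\Phi(z,\eta)}g(\eta)\,d\eta,\qquad g_\theta=g1_\theta .
\]
Constants below may depend on the $C_{\alpha\beta}$, but not otherwise on $\Phi$, $D$, $R$, or $\lambda$. The letter $\Delta$ denotes a half-open dyadic cube of side $K^2$ which meets $D$.

Let $\kappa=1-(2+2s)/q>0$. We say that a nonempty family $\Theta$ of cubes $\theta$ is \emph{transversal} if, for every $H$, at most $\kappa\,\#\Theta$ of its members meet $Z_H$.

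\begin{lem}\label{multi}
Let $\Theta$ be transversal. If $\nu$ is small enough, depending on $A$, $s$, $q$, $K$, and $\epsilon$, then
\[
\sum_\Delta\ \min_{\theta\in\Theta}\ \sup_{\Delta\cap D}|Sg_\theta|^q\le C_K\lambda^\epsilon\|g\|_2^q .
\]
\end{lem}

This is a variant of the multilinear estimates in \cite{BCT,BBFL}, without the scaling condition. We give the proof, which follows those papers and Guth's argument \cite{Gu}.

\begin{proof}
List the members of $\Theta$ as $\theta_1,\dots,\theta_J$, repeating each equally often, so that $p:=q/(2J)\le1$. For any points $y_j\in\theta_j$ the maps $L_j=L_{y_j}$ satisfy
\begin{equation}\label{BLcond}
p\sum_{j=1}^J\dim L_jH\ge\frac q2\,\frac{1-\kappa}{1+s}\dim H=\dim H\quad\text{for all }H .
\end{equation}
Fix such points. We shall find $\nu_1\in(0,1/2)$ such that
\begin{equation}\label{ml}
\sum_\Delta\prod_j\sup_{\Delta\cap D}|Sg_j|^{2p}\lesssim\lambda^\epsilon\prod_j\|g_j\|_2^{2p}
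\end{equation}
whenever $\nu\le\nu_1$ and $g_j$ is supported in $B(y_j,\nu_1)$. The lemma then follows from compactness of $\theta_1\times\dots\times\theta_J$ and a finite subdivision of each $\theta_j$.

\emph{Step 1.} By \cite[Theorem 2.5]{BCCT}, condition \eqref{BLcond} implies
\[
\int_{\R^n}\prod_jF_j(L_jz)\,dz\le C\prod_j\Big(\sum_{l\in\Z^d}\|F_j\|_{L^\infty(B(l,\sqrt d))}^{1/p}\Big)^p
\]
for $F_j\ge0$. In particular, for each $C_1$ there is $C_2$ such that, for all finite positive measures $\mu_j$ on $\R^d$,
\begin{equation}\label{BL}
\sum_{l\in\Z^n}\prod_j\mu_j(B(L_jl,C_1))^p\le C_2\prod_j\mu_j(\R^d)^p .
\end{equation}

Let $\Lambda$ be a large dyadic number. For each $j$ let $\mathcal P_j$ be a countable family of $C^1$ maps $P:D\to\R^d$ with $\|DP-L_j\|\le\Lambda^{-1}$, carrying summable weights $c_P\ge0$. For a dyadic cube $X$ of side $\ell$, let $m_j(X)$ be the total weight of those $P\in\mathcal P_j$ for which $|P|\le\ell$ at some point of $X\cap D$.

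Let $X^*$ be a dyadic cube of side $\Lambda\ell$ and let $z^*\in X^*\cap D$. By convexity, $P(z)=P(z^*)+L_j(z-z^*)+O(\ell)$ on $X^*\cap D$. For each $P$ counted in $m_j(X^*)$, place the mass $c_P$ at the point $(L_jz^*-P(z^*))/\ell$. If $P$ is counted in $m_j(X)$, where $X=\ell(l+[0,1)^n)\subset X^*$, then it is counted in $m_j(X^*)$ and its point lies within $O(1)$ of $L_jl$. So \eqref{BL} gives
\[
\sum_{X\subset X^*}\prod_jm_j(X)^p\le C_2\prod_jm_j(X^*)^p ,
\]
with $C_2$ independent of $\Lambda$. We fix $\Lambda$ with $C_2\le\Lambda^{\epsilon/5}$ and iterate. For $\Omega\subset D$ and $\ell\ge1$ this yields
\begin{equation}\label{kakeya}
\sum_{X\cap\Omega\ne\emptyset}\prod_jm_j(X)^p\lesssim(1+\operatorname{diam}\Omega)^{\epsilon/5}\prod_j\Big(\sum_{P\in\mathcal P_j}c_P\Big)^p ,
\end{equation}
where $X$ ranges over the dyadic cubes of side $\ell$. We take $\nu_1=c\Lambda^{-1}$ with $c$ small.

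\emph{Step 2.} For dyadic $r\ge K^2$, let $\mathcal M(r)$ be the least constant such that
\[
\sum_{\Delta\subset Y}\prod_j\sup_{\Delta\cap D}|Sg_j|^{2p}\le\mathcal M(r)\prod_j\|g_j\|_2^{2p}
\]
for all dyadic cubes $Y$ of side $r$ and all $g_j$ supported in $B(y_j,\nu_1+r^{-1/4})$. Trivially $\mathcal M(r)\lesssim r^n$.

Let $r$ be large. We consider two cases at once: either $\Omega=Y\cap D$ with $Y$ as above, or $\Omega=D$ and $r=R$. Fix $z_0\in\Omega$ and set $\Psi(z,\eta)=\Phi(z,\eta)-\Phi(z_0,\eta)$. In both cases \eqref{symbol} gives $|\partial_\eta^\beta\Psi|\lesssim r$ for $z\in\Omega$ and $|\beta|\ge2$.

Let $g_j$ be supported in $B(y_j,\nu_1+r^{-1/4})$ with $\|g_j\|_2=1$. Choose a real $\chi\in C_c^\infty((-1,1)^d)$ with $\sum_{l\in\Z^d}\chi(\cdot-l)^2=1$. Expanding in Fourier series, we write $g_j=\sum g_{j,\omega,v}$, where $\omega\in r^{-1/2}\Z^d$, $v\in r^{1/2}\Z^d$, and
\[
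g_{j,\omega,v}(\eta)=c_{j,\omega,v}\,r^{d/4}\chi(r^{1/2}(\eta-\omega))\,e^{-iv\cdot\eta-i\Phi(z_0,\eta)} .
\]
Only those $\omega$ within $\sqrt d\,r^{-1/2}$ of $\operatorname{supp}g_j$ occur. We have $\sum|c_{j,\omega,v}|^2\lesssim1$, and the $L^2$ norm of any subsum is bounded by a constant times the $\ell^2$ norm of its coefficients. Put $P_{\omega,v}(z)=\partial_\eta\Psi(z,\omega)-v$. Integration by parts gives
\begin{equation}\label{packet}
|Sg_{j,\omega,v}(z)|\le C_N|c_{j,\omega,v}|\,(1+r^{-1/2}|P_{\omega,v}(z)|)^{-N},\qquad z\in\Omega .
\end{equation}
By \eqref{close} and the choice of $\nu_1$, we have $\|DP_{\omega,v}-L_j\|\le\Lambda^{-1}$ when $r$ is large.

Let $\ell\in[r^{2/3},2r^{2/3})$ be dyadic. For a dyadic cube $X$ of side $\ell$, let $g_{j,X}$ be the sum of those $g_{j,\omega,v}$ for which $|P_{\omega,v}|\le\ell$ at some point of $X\cap D$. It is supported in $B(y_j,\nu_1+\ell^{-1/4})$. With the weights $|c_{j,\omega,v}|^2$, we have $\|g_{j,X}\|_2^2\lesssim m_j(X)$. By \eqref{packet}, $Sg_j=Sg_{j,X}+O(r^{-N})$ on $X\cap\Omega$. We use the definition of $\mathcal M(\ell)$ on each $X$ and then \eqref{kakeya}. Writing $\delta_\Omega=1+\operatorname{diam}\Omega$, we obtain
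\[
\sum_{\Delta\cap\Omega\ne\emptyset}\prod_j\sup_{\Delta\cap D}|Sg_j|^{2p}\le C\delta_\Omega^{\epsilon/5}\mathcal M(\ell)+C_N\delta_\Omega^nr^{-N}.
\]
The first case gives $\mathcal M(r)\le Cr^{\epsilon/5}\mathcal M(\ell)+C$ with $\ell\le r^{3/4}$. By induction, $\mathcal M(r)\lesssim r^\epsilon$. Since $\lambda^\epsilon\le R\le\lambda$, the second case now gives \eqref{ml} for large $\lambda$. For bounded $\lambda$ it is trivial.
\end{proof}

\subsection{One step of the induction}

\begin{lem}\label{step}
There are $K$ and $\nu>0$ with the following property. Let $\Phi$ satisfy \eqref{close} and \eqref{symbol}, and let $\psi\in C_c^\infty(D)$ satisfy $|\partial^\alpha\psi|\le C_\alpha R^{-|\alpha|}$. Then, for $g$ supported in $[0,1]^d$,
\[
\|\psi Sg\|_q^q\le K^{\gamma+\epsilon}\sum_\theta\|\psi Sg_\theta\|_q^q+C\lambda^\epsilon\|g\|_2^q .
\]
\end{lem}

\begin{proof}
Set $u_\theta=\psi Sg_\theta$ and $u=\sum_\theta u_\theta$. Given $K$, we take $\nu\le K^{-2}/4$ so small that Lemma \ref{multi} applies to every transversal family.

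Define $F_\theta$ by multiplying $\widehat{u_\theta}$ by a smooth cutoff which equals $1$ within $K^{-2}/2$ of $\Gamma_\theta$ and is supported within $K^{-2}$ of it. If $\operatorname{dist}(\xi,\Gamma_\theta)\ge K^{-2}/2$ and $\eta\in\theta$, then $|\partial_z\Phi-\xi|\ge c_K(1+|\xi|)$ by \eqref{close}. For such $\xi$, integration by parts in $z$ gives
\[
|\widehat{u_\theta}(\xi)|\le C_{K,N}\lambda^nR^{-N}(1+|\xi|)^{-N}\|g\|_2 .
\]
As $R\ge\lambda^\epsilon$, the Hausdorff--Young inequality yields
\begin{equation}\label{err}
\|u_\theta-F_\theta\|_q\le C_K\|g\|_2 .
\end{equation}

Fix $\Delta$ and let $c_\theta=\|u_\theta\|_{L^q(\Delta)}$. We begin with the family of cubes satisfying $c_\theta\ge K^{-d}\max c_\theta$. As long as the family is nonempty and not transversal, we choose $H$ violating transversality and remove the members which meet $Z_H$. Each removal takes more than a fraction $\kappa$ of the family, so the process stops after $O(\log K)$ steps.

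If it stops at a transversal family $\Theta$, then
\[
\|u\|_{L^q(\Delta)}^q\le C_K\min_{\theta\in\Theta}\sup_{\Delta\cap D}|Sg_\theta|^q .
\]
There are at most $2^{K^d}$ possible families $\Theta$. By Lemma \ref{multi}, these $\Delta$ contribute at most $C_K\lambda^\epsilon\|g\|_2^q$ in total.

Otherwise the initial family is a disjoint union of $O(\log K)$ families to which Lemma \ref{dec} applies. The cubes outside the initial family contribute at most $\max c_\theta$ to $\|u\|_{L^q(\Delta)}$. Choose Schwartz functions $\chi_\Delta$ with Fourier support in $B(0,K^{-2})$, such that $|\chi_\Delta|\ge1$ on $\Delta$ and $\sum_\Delta|\chi_\Delta|^q\le C$. Applying Lemma \ref{dec} to $\chi_\Delta F_\theta$, we get
\[
\|u\|_{L^q(\Delta)}^q\le C\sum_\theta c_\theta^q+C(\log K)^qK^{\gamma+\epsilon/2}\sum_\theta\|\chi_\Delta F_\theta\|_q^q+C_K\sum_\theta\|u_\theta-F_\theta\|_{L^q(\Delta)}^q ,
\]
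where $C$ is independent of $K$, $\Phi$, and $\psi$. We sum over $\Delta$, use \eqref{err}, and take $K$ large.
\end{proof}

\subsection{Completion of the proof}
We may assume that the point fixed at the beginning of this section is the origin. By a partition of unity, it is enough to prove
\begin{equation}\label{goal}
\|T_\lambda f\|_q^q\lesssim\lambda^{-n+(m+1)\epsilon}\|f\|_q^q
\end{equation}
when $a$ is supported in a neighborhood of the origin, which may depend on $\epsilon$. By Fourier inversion of $a$ in $x$, we may replace $a$ by a cutoff $a_0(x)$ and assume that $f$ is supported in a cube $\tau_0$ of small side $\sigma_0$ centered at the origin. We also absorb $e^{i\lambda\phi(0,y)}$ into $f$, so that $\phi(0,y)=0$. After a linear change of the variable $x=(x',t)$ we have, at the origin,
\[
\partial_{x'}\partial_y\phi=I,\qquad\partial_t\partial_y\phi=0,\qquad\partial_y^2\langle v,\partial_t\phi\rangle=A(v)\quad(v\in\R^m).
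\]

Let $K$ and $\nu$ be as in Lemma \ref{step}. For small $c\in\R^d$, let $X_c(u,t)$ be the local inverse of $x\mapsto(\partial_y\phi(x,c),t)$. Then $X_c(0)=0$ and $DX_0(0)=I$. By Taylor's formula,
\[
\phi(X_c(u,t),c+\sigma\eta)=\phi(X_c(u,t),c)+\sigma u\cdot\eta+\sigma^2\varphi_{c,\sigma}(u,t,\eta),
\]
where
\[
\varphi_{c,\sigma}(u,t,\eta)=\int_0^1(1-r)\big\langle\partial_y^2\phi(X_c(u,t),c+r\sigma\eta)\eta,\eta\big\rangle\,dr .
\]
This function is smooth in all of $c,\sigma,u,t,\eta$, and $\partial_t\varphi_{0,0}(0,0,\eta)=Q(\eta)$.

Let $\tau=c+\sigma[0,1]^d\subset\tau_0$ and $R=\lambda\sigma^2$, and suppose that $R\ge\lambda^\epsilon$. Set $z=(z',z'')=(\lambda\sigma u,Rt)$ and
\[
\Phi(z,\eta)=z'\cdot\eta+R\,\varphi_{c,\sigma}(\sigma z'/R,\,z''/R,\,\eta),\qquad D=\{z:|u|<\delta,\ |t|<\delta\}.
\]
If $\delta$ and $\sigma_0$ are small, then \eqref{close} and \eqref{symbol} hold uniformly in $\tau$ and $\lambda$. If the support of $a_0$ is small, then $\psi=(a_0\circ X_c)|\det DX_c|^{1/q}$, as a function of $z$, satisfies the hypotheses of Lemma \ref{step}. Writing $f_\tau=f1_\tau$ and $g(\eta)=f_\tau(c+\sigma\eta)$, we have
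\[
\|T_\lambda f_\tau\|_q^q=\lambda^{-n}\sigma^{\gamma+d}\|\psi Sg\|_q^q,\qquad\|g\|_2^q\le\sigma^{-d}\|f_\tau\|_q^q .
\]
The same identity relates $g_\theta$ to $f_{\tau'}$, where $\tau'=c+\sigma\theta$. Thus Lemma \ref{step} gives
\begin{equation}\label{rec}
\|T_\lambda f_\tau\|_q^q\le K^{\gamma+\epsilon}\sum_{\tau'}\|T_\lambda f_{\tau'}\|_q^q+C\lambda^{-n+\epsilon}\sigma^\gamma\|f_\tau\|_q^q .
\end{equation}

If instead $\lambda\sigma^2<\lambda^\epsilon$, we use $\|T_\lambda f_\tau\|_\infty\lesssim\sigma^{d/2}\|f_\tau\|_2$ and $\|T_\lambda f_\tau\|_2\lesssim\lambda^{-d/2}\|f_\tau\|_2$. The latter is H\"ormander's $L^2$ estimate \cite{Ho}, applied for each fixed $t$. By H\"older's inequality,
\begin{equation}\label{last}
\|T_\lambda f_\tau\|_q^q\lesssim\lambda^{-d}\sigma^{d(q-2)}\|f_\tau\|_q^q\le\lambda^{-n+m\epsilon}\sigma^\gamma\|f_\tau\|_q^q .
\end{equation}
We iterate \eqref{rec} with $\sigma=\sigma_0K^{-i}$, $i=0,1,\dots$, until \eqref{last} applies. Since $\gamma\ge0$, this gives
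\[
\|T_\lambda f\|_q^q\lesssim\lambda^{-n+m\epsilon}\sum_{1\le K^i\le K\lambda^{1/2}}K^{i\epsilon}\,\|f\|_q^q ,
\]
and \eqref{goal} follows. \qed

\section{Proof of Theorem \ref{main} and Theorem \ref{sharp}}

All the lower bounds are contained in Proposition \ref{examples}, so it remains to verify the hypotheses of Proposition \ref{criterion}. Let $d=2h$ and let $A$ be any nonsingular family. A bilinear map is called nonsingular if it vanishes only when one of its arguments does. Restricting $(t,y)\mapsto A(t)y$ to suitable subspaces, we obtain a nonsingular bilinear map
\begin{equation}\label{bil}
\R^w\times\R^v\to\R^{e_A(w,v)} .
\end{equation}
In particular $e_A(w,v)\ge v$.

\begin{proof}[Proof of Theorem \ref{main}]
Conditions \eqref{broad} and \eqref{narrow} always hold with $k_0=k=h$ and $s=m/h$. This recovers the bound $q(d,m)\le2+4m/d$.

Suppose $m=\rho(h)+1$. By Adams' theorem \cite{Ad} (see also \cite{ALP}), there is no nonsingular bilinear map $\R^m\times\R^h\to\R^h$. Hence $e_A(m,h)\ge h+1$. We take $k_0=k=h-1$ and $s=m/(h+1)$. Since $m-1=\rho(h)\le h$, we have $sh\ge m-1$, so \eqref{broad} holds. Also \eqref{narrow} holds, because $s(d-k)=m$. Therefore $q(d,m)\le2+4m/(d+2)$.
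\end{proof}

For Theorem \ref{sharp} we need finer information.

\begin{lem}\label{top}
Let $b\in\{2,4,8\}$ and $m=b+1$, and let $h$ be an odd multiple of $b$. Set $k_0=h-b$. Then
\begin{align}
\label{e1}e_A(w,k_0+1)&\ge k_0+w&&\text{for }1\le w\le b,\\
\label{e2}e_A(m,k_0+j+1)&\ge h+j+1&&\text{for }0\le j<b,\\
\label{iso}\iota_A&\le k_0 .
\end{align}
\end{lem}

\begin{proof}
By the Hopf--Stiefel theorem (see \cite{Hopf} or \cite[Chapter 12]{Sh}), the existence of \eqref{bil} implies that $(X+Y)^{e_A(w,v)}=0$ in $\mathbb F_2[X,Y]/(X^w,Y^v)$. If the binary expansions of $w-1$ and $v-1$ have no nonzero digit in common, then $\binom{w+v-2}{w-1}$ is odd, and hence $e_A(w,v)\ge w+v-1$. Since $2b$ divides $k_0$, this gives \eqref{e1} and \eqref{e2}.

To prove \eqref{iso} we use Stiefel--Whitney classes (see \cite{MS}) of eigenspace bundles. Such bundles were used for related questions in \cite{FRS}. For $t\in\mathbb S^b\subset\R^m$, let $\mathcal E_t$ be the sum of the eigenspaces of $A(t)$ with positive eigenvalues. Then
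\begin{equation}\label{split}
\mathcal E_t\oplus\mathcal E_{-t}=\R^{2h},
\end{equation}
and the sum is orthogonal. So $\mathcal E$ is a vector bundle of rank $h$ over $\mathbb S^b$.

Suppose that $V$ is isotropic and $\dim V>h-b$. Since $A(t)$ is negative definite on $\mathcal E_{-t}$, the orthogonal projection from $V$ to $\mathcal E_t$ is injective. Thus $\mathcal E$ has $h-b+1$ everywhere independent sections, and $w_b(\mathcal E)=0$. As the base is $\mathbb S^b$, the total class $w(\mathcal E)$ equals $1$.

Let $\widetilde{\mathcal E}$ be the bundle over $\R P^b$ with fiber $\mathcal E_t\oplus\mathcal E_{-t}$ over $\{t,-t\}$. It is trivial by \eqref{split}. Let $\mathcal L$ be the tautological line bundle. We claim that
\begin{equation}\label{push}
\widetilde{\mathcal E}\cong\pi^*\mathcal E\oplus\mathcal L^{\oplus h}
\end{equation}
for some continuous map $\pi:\R P^b\to\mathbb S^b$. Granting this, we get $1=(1+X)^h$ in $\mathbb F_2[X]/(X^{b+1})$. This is false, because $\binom hb$ is odd, and \eqref{iso} follows.

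It remains to show \eqref{push}. Let $\mathcal O\subset\mathbb S^b$ be a small open cap. Choose $\varphi:\mathbb S^b\to\mathbb S^b$ homotopic to the identity and equal to a constant $t_0$ outside $\mathcal O$. Since $\varphi^*\mathcal E\cong\mathcal E$, we may describe the fiber of $\widetilde{\mathcal E}$ as the set of pairs $v_t\in\mathcal E_{\varphi(t)}$, $v_{-t}\in\mathcal E_{\varphi(-t)}$. Define $\pi(\{t,-t\})=\varphi(t)$ for $t\in\mathcal O$, and $\pi=t_0$ elsewhere. Take a continuous $\alpha:\mathbb S^b\to[0,1]$ such that $\alpha(t)+\alpha(-t)=1$ and $\alpha=1$ on $\mathcal O$. Set
\[
v^+=\alpha(t)v_t+\alpha(-t)v_{-t},\qquad v^-=\alpha(-t)v_t-\alpha(t)v_{-t}.
\]
When $t$ is replaced by $-t$, the vector $v^+$ is unchanged and $v^-$ changes sign. If $t\in\mathcal O$, then $(v^+,v^-)=(v_t,-v_{-t})\in\mathcal E_{\varphi(t)}\oplus\mathcal E_{t_0}$. If neither $t$ nor $-t$ lies in $\mathcal O$, the formulas define an automorphism of $\mathcal E_{t_0}\oplus\mathcal E_{t_0}$. So $(v_t,v_{-t})\mapsto(v^+,t\otimes v^-)$ is an isomorphism onto $\pi^*\mathcal E\oplus(\mathcal L\otimes\mathcal E_{t_0})$.
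\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For $m=2$, the upper bound in Theorem \ref{main} agrees with Proposition \ref{examples} (iii).

In the other cases let $b$ and $k_0$ be as in Lemma \ref{top}. Let $j=1,2,5$ for $b=2,4,8$, respectively, and set
\[
k=k_0+j,\qquad s=\max\Big\{\frac bh,\ \frac{m}{h+b-j/2}\Big\}.
\]
For $w\le b$, \eqref{e1} gives
\[
s\,e_A(w,k_0+1)\ge\frac{b(k_0+w)}{k_0+b}\ge w .
\]
In each case $j+1\ge b-j/2$, so \eqref{e2} gives $s\,e_A(m,k+1)\ge m$. Thus \eqref{broad} holds. Moreover $d-k_0=h+b$ and $d-k\ge h$, while \eqref{iso} gives
\[
d-\frac{k+\iota_A}2\ge h+b-\frac j2 .
\]
So \eqref{narrow} holds as well, and $q(d,m)\le2+2s$. For $m=3,5,9$ we have $2(h+b-j/2)=d+3$, $d+6$, $d+11$, respectively, which gives the stated upper bounds. The corresponding values of $2(h+b_*)$ are $d+3$, $d+6$, $d+12$, so Proposition \ref{examples} (ii) and (iii) give the stated lower bounds.
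\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad} J. F. Adams, \emph{Vector fields on spheres}, Ann. of Math. 75 (1962), 603--632.

\bibitem{ALP} J. F. Adams, P. D. Lax and R. S. Phillips, \emph{On matrices whose real linear combinations are nonsingular}, Proc. Amer. Math. Soc. 16 (1965), 318--322; correction, ibid. 17 (1966), 945--947.

\bibitem{BLL} J.-G. Bak, J. Lee and S. Lee, \emph{Bilinear restriction estimates for surfaces of codimension bigger than 1}, Anal. PDE 10 (2017), 1961--1985.

\bibitem{BL} J.-G. Bak and S. Lee, \emph{Estimates for an oscillatory integral operator related to restriction to space curves}, Proc. Amer. Math. Soc. 132 (2004), 1393--1401.

\bibitem{BHR} F. Ballesta-Yag\"ue, J. Hickman and H. Roy, \emph{Oscillatory integral operators of arbitrary signature: beyond the universal estimates}, arXiv:2611.26265.

\bibitem{BBFL} J. Bennett, N. Bez, T. C. Flock and S. Lee, \emph{Stability of the Brascamp--Lieb constant and applications}, Amer. J. Math. 140 (2018), 543--569.

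\bibitem{BCCT} J. Bennett, A. Carbery, M. Christ and T. Tao, \emph{Finite bounds for H\"older--Brascamp--Lieb multilinear inequalities}, Math. Res. Lett. 17 (2010), 647--666.

\bibitem{BCT} J. Bennett, A. Carbery and T. Tao, \emph{On the multilinear restriction and Kakeya conjectures}, Acta Math. 196 (2006), 261--302.

\bibitem{Bo} J. Bourgain, \emph{$L^p$-estimates for oscillatory integrals in several variables}, Geom. Funct. Anal. 1 (1991), 321--374.

\bibitem{BG} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. 21 (2011), 1239--1295.

\bibitem{CS} L. Carleson and P. Sj\"olin, \emph{Oscillatory integrals and a multiplier problem for the disc}, Studia Math. 44 (1972), 287--299.

\bibitem{Ch1} M. Christ, \emph{Restriction of the Fourier transform to submanifolds of low codimension}, Ph.D. thesis, University of Chicago, 1982.

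\bibitem{Ch2} M. Christ, \emph{On the restriction of the Fourier transform to curves: endpoint results and the degenerate case}, Trans. Amer. Math. Soc. 287 (1985), 223--238.

\bibitem{FRS} S. Friedland, J. W. Robbin and J. H. Sylvester, \emph{On the crossing rule}, Comm. Pure Appl. Math. 37 (1984), 19--37.

\bibitem{GGO} S. Gan, L. Guth and C. Oh, \emph{Restriction estimates for quadratic manifolds of arbitrary codimensions}, arXiv:2308.06427.

\bibitem{GOZZ} S. Guo, C. Oh, R. Zhang and P. Zorin-Kranich, \emph{Decoupling inequalities for quadratic forms}, Duke Math. J. 172 (2023), 387--445.

\bibitem{Gu} L. Guth, \emph{A short proof of the multilinear Kakeya inequality}, Math. Proc. Cambridge Philos. Soc. 158 (2015), 147--153.

\bibitem{GHI} L. Guth, J. Hickman and M. Iliopoulou, \emph{Sharp estimates for oscillatory integral operators via polynomial partitioning}, Acta Math. 223 (2019), 251--376.

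\bibitem{HKL} S. Ham, H. Ko and S. Lee, \emph{Remarks on estimates for the adjoint restriction operator to curves over the sphere}, arXiv preprint, 2018.

\bibitem{HI} J. Hickman and M. Iliopoulou, \emph{Sharp $L^p$ estimates for oscillatory integral operators of arbitrary signature}, Math. Z. 301 (2022), 1143--1189.

\bibitem{Hopf} H. Hopf, \emph{Ein topologischer Beitrag zur reellen Algebra}, Comment. Math. Helv. 13 (1941), 219--239.

\bibitem{Ho} L. H\"ormander, \emph{Oscillatory integrals and multipliers on $FL^p$}, Ark. Mat. 11 (1973), 1--11.

\bibitem{LL} J. Lee and S. Lee, \emph{Restriction estimates to complex hypersurfaces}, arXiv:1903.04093.

\bibitem{MS} J. W. Milnor and J. D. Stasheff, \emph{Characteristic classes}, Ann. of Math. Stud. 76, Princeton University Press, 1974.

\bibitem{Mo} G. Mockenhaupt, \emph{Bounds in Lebesgue spaces of oscillatory integral operators}, Habilitationsschrift, Universit\"at Siegen, 1996.

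\bibitem{PS} M. Pramanik and A. Seeger, \emph{$L^p$ regularity of averages over curves and bounds for associated maximal operators}, Amer. J. Math. 129 (2007), 61--103.

\bibitem{Sh} D. B. Shapiro, \emph{Compositions of quadratic forms}, de Gruyter, Berlin, 2000.

\bibitem{St} E. M. Stein, \emph{Oscillatory integrals in Fourier analysis}, in Beijing lectures in harmonic analysis, Ann. of Math. Stud. 112, Princeton University Press, 1986, 307--355.

\bibitem{Wi} L. Wisewell, \emph{Kakeya sets of curves}, Geom. Funct. Anal. 15 (2005), 1319--1362.

\bibitem{YC} Y. Yomdin and G. Comte, \emph{Tame geometry with application in smooth analysis}, Lecture Notes in Math. 1834, Springer, 2004.

\end{thebibliography}

\end{document}
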